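# Identifying multimodality in data of any dimension using a multiscale null model with an application to the exact detection threshold for hidden dips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Community detection is an appealing way to find subpopulations in data, but its partitions need not correspond to dips in the underlying density. A recent proximity-based null model addresses this for univariate data, without error guarantees. Here we introduce a multiscale null model for data in $\mathbb R^d$. It gives a finite-sample lower confidence bound on the number of modes, valid for all one-dimensional projections at once. Suppose some unknown projection has at most $K$ modes and lies at squared Hellinger distance $\Delta$ from unimodality. We prove that $(1+o(1))\,d\Delta^{-1}\log(K/\Delta)$ observations suffice to detect this, and that no test can manage with fewer, as $K/d\to0$ and $\Delta\log K\to0$. For bimodality the same order is optimal in every dimension, including $d=1$. No smoothness, moment or tail condition is needed. On Gaussian benchmarks with a narrow hidden dip, the method attains the exact detection threshold for every dip profile.

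## 1 Introduction

Modularity methods divide a network into communities by comparing it with a null model [1], and they apply to numerical data once nearby measurements are linked. The resulting communities need not be separated by any dip in the density. Kovarik, Allcroft and Skardal [2] addressed this with a null model built from ranks and degrees, and found on simulated mixtures that peaks of the modularity track bimodality. Their method has no error bounds, and they single out multivariate data as a key next step.

The statistical literature offers several related tools. On the line there are the dip and excess mass tests [3,4] and finite-sample lower confidence bounds on the number of modes [5,6,7]. The bounds in [6,7] are optimal for detecting certain local increases of a density. In $\mathbb R^d$ a standard null hypothesis is *linear unimodality*, meaning that every projection is unimodal [8]. It has been examined by applying the dip to selected projections [9], notably in the dip hunting test of Guo and Shah [10]. Other multivariate tests use distances [11] or the narrower null of log-concavity [12]. A search over directions can find spurious structure even in Gaussian noise [13]. To our knowledge, the sample size needed to test linear unimodality has not been determined, even up to constants.

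Here we determine it, including the leading constant in high dimension (Theorem 2), with a method that also certifies where the data can be cut. The closest tools that we know of are two. Compton and Li [14] use single-interval statistics for density estimation, which retain Hellinger distance only up to a logarithmic factor. Lower bounds for hidden directions, such as [15, Lemma 2], give order $d/\Delta$ on our benchmarks. The true answer exceeds this by $\log(K/\Delta)$, and reaching it requires an upper bound that loses neither a logarithm nor a constant.

Section 2 sets up the problem and shows where existing methods fall short. Section 3 introduces the null model and states the main result. Section 4 solves a family of synthetic benchmarks, which yields the lower bound. Section 5 proves the upper bound for arbitrary densities, and Section 6 discusses the results. Two further proofs are in the appendices.

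## 2 Projections, modes, and the limitations of existing methods

Let $X_1,\dots,X_N$ be independent draws from a density on $\mathbb R^d$. For a unit vector $u$, let $f_u$ be the density of $u\cdot X_1$ and $\hat F_u$ the empirical distribution of the projected data. Capital letters denote the measures of the corresponding densities. Logarithms are natural, and $C$ is a constant that may change from line to line.

The *number of modes* of an integrable $g\ge0$ is the least $k$ for which there are points
$$-\infty=v_0<p_1<v_1<\dots<p_k<v_k=\infty$$
such that a version of $g$ is nondecreasing on each $[v_{j-1},p_j]$ and nonincreasing on each $[p_j,v_j]$. We allow $g(p_j)=\infty$, and we use such a version whenever one exists. Let $\mathcal M_k$ be the set of probability densities with at most $k$ modes, and put
$$H^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad \Delta_k(f)=\inf_{g\in\mathcal M_k}H^2(f,g).$$

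Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $K\ge2$. We write $N^*(d,K,\Delta)$ for the least $N$ at which some test rejects

- with probability at most $\alpha$ whenever every $f_u$ is unimodal, and
- with probability at least $1-\beta$ whenever some $f_u\in\mathcal M_K$ has $\Delta_1(f_u)\ge\Delta$.

Nothing is assumed about the other projections under the alternative. Error probabilities of events defined by uncountable suprema are read as outer probabilities.

Existing methods have difficulties already for $d=1$. The method of [2] links sorted points within a radius $r$. It compares this network, which has degrees $k_i$ with standard deviation $s_k$, to
$$P_{ij}\propto\left[1+\exp\left(\frac{|i-j|-(k_i+k_j)/4}{\alpha_0|k_i-k_j|/s_k}\right)\right]^{-1},$$
where $\alpha_0$ is fixed and we normalize $P$ to the total weight of the network. A split is declared at a peak of the modularity that persists over a range of $r$. Such peaks also occur without any dip.

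**Proposition 1.** *Let $f=2/3$ on $(-1,0)$ and $f=1/3$ on $(0,1)$, a unimodal density. As $N\to\infty$, the modularity of the cut at $t$ converges to a continuous function $Q_r(t)$. As $r\to0$ we have $Q_r(r)\ge r/40-O(r^2)$, while $Q_r(t)=O(r^2)$ uniformly at distance more than $3r$ from $\{-1,0,1\}$.*

Thus a prominent peak near $0$ persists for all small $r$. The proof is in Appendix B.

The dip test has the opposite problem. Remove a central interval of mass $\omega$ from the standard normal density. The result has $\Delta_1\ge(1-o(1))\omega$, as we show in Section 4. A sample from it can be coupled to a normal sample so that only a $\mathrm{Bin}(N,\omega)$ number of points differ, and the dip is 1-Lipschitz in the empirical distribution function. The dip of a normal sample is $o_P(N^{-1/2})$, while the usual critical value has exact order $N^{-1/2}$ [3]. The power therefore tends to zero if $N\to\infty$ and $N\omega^2\to0$, even when the direction is known. We will need only order $\omega^{-1}\log(1/\omega)$ points in any fixed dimension.

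## 3 A new multiscale null model

We keep the sweep over connectivity radii from [2], but combine all radii in one score. Assume $N\ge d$ and set
$$\Lambda=\log\frac{32KN}{d},\qquad M=4+\big\lfloor\min(\sqrt{d/K},\Lambda)\big\rfloor,$$
$$q=e^{1/M},\qquad J=\lceil2M\Lambda\rceil,\qquad L=8K(J+2)+1.$$

A *fan* with seed $p\in\mathbb R$ and scale $a\ne0$ is the set of points
$$p,\quad p+a,\quad p+aq,\quad\dots,\quad p+aq^J.$$
The number of projected data between $p$ and $p+aq^j$ is the one-sided degree of a node at $p$ in the proximity network of radius $|a|q^j$. Any $8K$ fans cut the line into a partition $\pi$ with at most $L$ cells, which we take open on the left and closed on the right. Geometric cells go back to Birgé [16], and Wang and Gao [17] use a related multiresolution idea to avoid logarithmic losses in location estimation.

Let $N_I=N\hat F_u(I)$ be the number of points in the cell $I$. For a candidate probability density $g$, our null model and score are
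$$P_I=\Big(1-\frac1M\Big)NG(I)+\frac{N_I}{M},\qquad Q(u,g)=\sup_\pi\sum_{I\in\pi}N_I\log\frac{N_I}{P_I}.\tag{1}$$
This is a likelihood score on community sizes, in the spirit of likelihood modularity [18], rather than a count of links. The small admixture of observed counts in $P_I$ is what permits a sharp bound over all directions. Define
$$\tau(m,\alpha)=\frac{M}{M-1}\left[(m+16K)\log\frac{eMNL}{m+16K}+L\log M+\log\frac1\alpha\right].\tag{2}$$

We call $g$ *adequate* for $u$ if $Q(u,g)\le\tau(d,\alpha)$. Following the one-sided approach of Donoho [5], let $\hat k(u)$ be the least number of modes of an adequate density. **Our test rejects if $\hat k(u)\ge2$ for some $u$.**

We also say that cuts $c_1<\dots<c_{k-1}$ are *certified* for $u$ if each of the $k$ open intervals they define contains a peak of every version of every adequate $g$. A peak means points $y<x<y'$ with $g(x)>\max\{g(y),g(y')\}$.

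**Theorem 1 (no false splits).** *For every density on $\mathbb R^d$,*
$$\mathbb P\big(\sup_uQ(u,f_u)>\tau(d,\alpha)\big)\le\alpha.$$
*Hence, with probability at least $1-\alpha$ and for all $u$ at once, $f_u$ has at least $\hat k(u)$ modes and every interval of every certified partition contains a peak of $f_u$. For each fixed $u$, also $\mathbb P(Q(u,f_u)>\tau(1,\beta))\le\beta$.*

The proof is in Appendix A. Our main result is that this test is optimal.

**Theorem 2 (optimal sample size).**

*(a) If $K/d\to0$ and $\Delta\log K\to0$, then*
$$N^*(d,K,\Delta)=(1+o(1))\,\frac d\Delta\log\frac K\Delta.$$

*(b) There are $c,C>0$, depending only on $\alpha$ and $\beta$, such that for all $d\ge1$, $2\le K\le d+1$ and $\Delta\log K\le c$,*
$$c\,\frac d\Delta\log\frac K\Delta\le N^*(d,K,\Delta)\le C\,\frac d\Delta\log\frac K\Delta.$$

*The test above attains both upper bounds without knowledge of $\Delta$.*

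We record two facts for the proof. The first concerns the size of the threshold. Since $L\le CKM\Lambda$ and $M\le4+\Lambda$, the first logarithm in (2) is at most $\Lambda+3\log\Lambda+C$ when $m=d$. When $m=1$ it is at most this quantity plus $\log(d/K)$. Also $L\log M\le CK\Lambda M\log M$, with $M\le4+\sqrt{d/K}$. Therefore
$$\tau(d,\alpha)+\tau(1,\beta)\le Cd\Lambda\qquad\text{if }K\le d+1.\tag{3}$$
If $K/d\to0$ and $\Lambda\to\infty$, then $M\to\infty$ and
$$\tau(d,\alpha)\le(1+o(1))d\Lambda,\qquad\tau(1,\beta)=o(d\Lambda).\tag{4}$$

The second fact compares $Q$ with the pseudometric $D$ given by
$$D(F,G)^2=\sup_\pi\sum_{I\in\pi}\big(\sqrt{F(I)}-\sqrt{G(I)}\big)^2.$$
Let $\mathrm{kl}(x,y)=x\log(x/y)-x+y$. Both $\mathrm{kl}(x,y)$ and $(\sqrt x-\sqrt y)^2$ are nonnegative, jointly convex and homogeneous, so their sums increase when cells are subdivided. The sum in (1) equals $\sum_I\mathrm{kl}(N_I,P_I)$, and $\mathrm{kl}(x,y)\ge(\sqrt x-\sqrt y)^2$. Convexity also gives
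$$\big|\sqrt{P_I}-\sqrt{NG(I)}\big|\le M^{-1/2}\big|\sqrt{N_I}-\sqrt{NG(I)}\big|.$$
With $\gamma=1-M^{-1/2}\ge1/2$, we conclude that
$$Q(u,g)\ge\gamma^2N\,D(\hat F_u,G)^2.\tag{5}$$

## 4 Synthetic benchmarks and their detection threshold

Our benchmarks hide narrow dips in one direction of a Gaussian, as in non-Gaussian component analysis [19]. We analyze them rather than simulate them.

Let $\phi$ be the standard normal density, and let $0<h<1/K$. Place $K-1$ notches $[z_j-h,z_j+h]$ at $z_j=2j/K-1$. Their union $S\subset[-1,1]$ has mass $\omega=\Phi(S)\asymp Kh$. Fix an even *profile* $\psi:[-1,1]\to[0,1]$ that is nondecreasing in $|x|$ and has
$$\kappa=\int_0^1\mathrm{kl}(\psi(x),1)\,dx>0.$$
An empty gap is the case $\psi=0$, for which $\kappa=1$.

On notch $j$, replace $\phi$ by $\phi_j\psi((x-z_j)/h)$, where $\phi_j$ is the minimum of $\phi$ on that notch. After normalizing we obtain
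$$f=\frac{\phi\,(1-b)}{1-\bar b}\in\mathcal M_K,\qquad b\text{ even},\quad 0\le b\le1_S,\quad\bar b=\int b\phi\le\omega.$$
Under $\mathbb P_u$ the data have density $f$ along $u$ and are independently standard normal on $u^\perp$. Under $\mathbb P_0$ they are standard normal, so every projection is unimodal.

**Theorem 3.** *Let $d\ge2$, $\omega\log K\to0$ and $T=(d-1)\log(1/h)$.*

*(a) If $N\kappa\omega\le(1-\eta)T$ for a fixed $\eta\in(0,1)$, then every test of level $\alpha$ under $\mathbb P_0$ has power at most $\alpha+o(1)$, on average over uniform $u$.*

*(b) If $K$ is fixed, $d\to\infty$ and $N\kappa\omega/T$ tends to a constant greater than $1$, then our test has power tending to $1$ under every $\mathbb P_u$.*

*(c) If $\psi=0$, then $\Delta_1(f)\ge(1-o(1))\omega$.*

*Proof of (a).* We use a truncated second moment. Put $\ell=f/\phi$ and $\mathcal L_u=\prod_i\ell(u\cdot X_i)$. On notch $j$ we have $1-b=(1+O(h))\psi((x-z_j)/h)$, so
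$$\int f\log\ell=\int\phi\,\mathrm{kl}(1-b,1)+O(\omega^2)=(\kappa+o(1))\omega,\qquad\int f\log^2\ell=O(\omega).$$
Under $\mathbb P_u$, the variable $\log\mathcal L_u$ thus has mean at most $(1-\eta+o(1))T$ and variance $O(T)$, and $T\to\infty$. Define
$$\tilde{\mathcal L}_u=\mathcal L_u\,1\{\log\mathcal L_u\le(1-\eta/2)T\}.$$
Chebyshev's inequality gives $\mathbb E_0\tilde{\mathcal L}_u\to1$.

For two directions put $\rho=u\cdot u'$ and $\sigma=\sqrt{1-\rho^2}$. Then
$$\mathbb E_0\tilde{\mathcal L}_u\tilde{\mathcal L}_{u'}\le\min\big\{e^{(1-\eta/2)T},\,e^{N\chi(\rho)}\big\},\qquad\chi(\rho)=\mathrm{Cov}(\ell(Z),\ell(Z')),\tag{6}$$
where $Z,Z'$ are standard normals with correlation $\rho$.

Given $Z$, the density of $Z'$ is unimodal and bounded by $1/\sigma$. Its sum over any lattice of spacing $2/K$ is therefore at most $K/2+1/\sigma$. It follows that
$$\chi(\rho)\le C\,\mathbb P(Z,Z'\in S)\le C\omega\cdot2h(K/2+1/\sigma)\le C\omega(\omega+h/\sigma).$$
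Since $\ell$ is even, its Hermite expansion gives $\chi(\rho)=\sum_{j\ge1}\xi_j^2\rho^{2j}$ for some real $\xi_j$. Hence $\chi(\rho)\le4\rho^2\chi(1/2)$ for $|\rho|\le1/2$, and for all $|\rho|<1$,
$$\chi(\rho)\le C\rho^2\omega(\omega+h/\sigma).\tag{7}$$

Now let $u,u'$ be independent and uniform. Then $\sigma^2$ has law $\mathrm{Beta}(\frac{d-1}2,\frac12)$, which is stochastically larger than $\mathrm{Beta}(\frac{d-1}2,1)$. So $\mathbb P(\sigma\le t)\le t^{d-1}$. Equivalently, $Y=(d-1)\log(1/\sigma)$ is stochastically at most a standard exponential variable.

Pairs with $\sigma\le h^{1-\eta/4}$ have probability at most $e^{-(1-\eta/4)T}$. They contribute at most $e^{-\eta T/4}$ to the average of (6). For the other pairs, (7) and $\rho^2\le2\log(1/\sigma)$ give
$$N\chi(\rho)\le\epsilon Y,\qquad\epsilon=C(\omega+h^{\eta/4})\log(1/h).$$
Here $\epsilon\to0$, because $\log(1/h)=\log(K/\omega)+O(1)$. These pairs contribute at most $\mathbb Ee^{\epsilon Y}\le1/(1-\epsilon)\to1$.

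The average of $\tilde{\mathcal L}_u$ over $u$ therefore tends to $1$ in $L^2(\mathbb P_0)$. Since $\mathbb E_0(\mathcal L_u-\tilde{\mathcal L}_u)\to0$, the average of $\mathcal L_u$ tends to $1$ in $L^1(\mathbb P_0)$, which proves (a). ∎

The other two parts use one observation. For unimodal $g$ and $t>0$,
$$|G(I)-\Phi(I)|\le t^2\ \text{ for all bounded intervals }I\quad\Longrightarrow\quad g\ge\phi-2t.\tag{8}$$
Indeed, $|\phi'|\le1$, so the averages of $g$ over $[x-t,x]$ and $[x,x+t]$ are both at least $\phi(x)-2t$. Unimodality then gives the same bound at $x$.

*Proof of (c).* If $g$ is unimodal and $H^2(f,g)\le\omega$, then $\|g-\phi\|_1\to0$ uniformly in such $g$. By (8), $g\ge(1-o(1))\phi$ on $[-1,1]$. Hence $H^2(f,g)\ge G(S)\ge(1-o(1))\omega$. ∎

*Proof of (b).* Here $\Lambda\sim\log(1/h)$, so (4) gives $\tau(d,\alpha)\le(1+o(1))T=o(N)$. Every bounded interval is, up to endpoints, a union of cells of some $\pi$. By (5), (8) and uniform convergence of empirical distribution functions, all adequate unimodal $g$ satisfy $g\ge(1-o_P(1))\phi$ on $[-1,1]$, uniformly in $g$.

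Use the fans with seeds $z_j$ and scales $\pm hq^{-J}$. Their cells inside the notches have length $o(h)$, since $q\to1$ and $q^{-J}\to0$. Fix an integer $m$, and merge the cells of each half-notch into $m$ blocks of length $(1+o(1))h/m$. Let $\nu_j=Nh\phi(z_j)/m$, which tends to infinity, and let $\bar\psi_i$ be the average of $\psi$ on $[(i-1)/m,i/m]$. The $i$th block $B$ from $z_j$ has
$$N_B=(\bar\psi_i+o_P(1))\nu_j,\qquad P_B\ge(1-o_P(1))\nu_j.$$
The function $\mathrm{kl}(x,y)$ increases in $y$ for $y\ge x$, and $2h\sum_j\phi(z_j)\sim\omega$. Every adequate unimodal $g$ would thus satisfy
$$Q(u,g)\ge N\omega\Big(\frac1m\sum_{i=1}^m\mathrm{kl}(\bar\psi_i,1)-o_P(1)\Big).$$
The average tends to $\kappa$ as $m\to\infty$. For a large fixed $m$, the right side exceeds $\tau(d,\alpha)$ with probability tending to one. On that event no unimodal density is adequate. ∎

*Lower bounds in Theorem 2.* For $d\ge2$, take $\psi=0$ and $\omega=(1+\eta)\Delta$, so that $\log(1/h)\sim\log(K/\Delta)$. Apply parts (a) and (c) and let $\eta\to0$. Along every sequence with $\Delta\log K\to0$, this gives
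$$N^*\ge(1-o(1))\,\frac{d-1}{\Delta}\log\frac K\Delta.$$

For $d=1$ and $K=2$, start from the uniform density on $[0,1]$. Remove one of $m=\lfloor1/(6\Delta)\rfloor$ disjoint gaps of length $2\Delta$ in the middle third, and normalize. A unimodal $g$ is either at least $1/2$ on the whole gap or below $1/2$ on a whole outer third. So $\Delta_1\ge\Delta$ for small $\Delta$.

The likelihood ratios of two different gaps have expected product at most $1$ under the uniform law. The equal mixture over gaps therefore has $\chi^2$-divergence at most $(1-2\Delta)^{-N}/m$ from that law. This tends to zero if $N\Delta\le\frac14\log(1/\Delta)$. The two bounds hold along arbitrary sequences, so they also give the constant $c$ in Theorem 2(b). ∎

## 5 Identifying subpopulations in an arbitrary projection

We now show that, to first order, no density is harder to detect than the empty gaps. Put $\delta_k(f)=\Delta_k(f)-\Delta_k(f)^2/4\le1$. Every integrable $\tilde f\ge0$ with at most $k$ modes, normalized or not, satisfies
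$$H^2(f,\tilde f)\ge\delta_k(f).\tag{9}$$
To see this, write $\tilde f=t^2g$ with $g\in\mathcal M_k$. Minimizing over $t$ gives $1-(\int\sqrt{fg})^2$, and $\int\sqrt{fg}\le1-\Delta_k(f)/2$.

**Theorem 4 (finite-sample power).** *Fix $u$ with $f=f_u\in\mathcal M_K$, and let*
$$\delta^*=\frac qN\left[d+\gamma^{-2}\Big(\sqrt{\tau(d,\alpha)}+\sqrt{\tau(1,\beta)}\Big)^2\right].$$
*With probability at least $1-\beta$, both of the following hold.*

*(a) $\hat k(u)>k$ for every $k$ with $\delta_k(f)>\delta^*$.*

*(b) If $f$ has exactly $k\ge2$ modes and $\delta_{k-1}(f)>3\delta^*$, then some $k-1$ cuts are certified for $u$.*

The proof has two deterministic steps. The first shows that any density with too few modes must cut a hill of $f$ and fill a neighbouring valley at one common level.

Let $f\ge0$ be integrable with $k\ge2$ modes, and let $p_j,v_j$ be its turning points. Call $[v_{i-1},v_i]$ hill $i$ and $[p_j,p_{j+1}]$ valley $j$. They are *adjacent* if $i\in\{j,j+1\}$. For $\lambda\ge0$ define the intervals
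$$A_i(\lambda)=\{x\in\text{hill }i:f(x)>\lambda\},\qquad B_j(\lambda)=\{x\in\text{valley }j:f(x)<\lambda\}.$$
We will use an ordering property. If $x$ is in hill $j$, $y$ is in valley $j$ and $f(y)<f(x)$, then $x<y$. Otherwise both points would lie in $[p_j,v_j]$, where $f$ is nonincreasing. The mirror statement holds for hill $j+1$.

**Lemma 1.** *(a) For adjacent $i,j$ and any $\lambda\ge0$, setting $f$ equal to $\lambda$ on $A_i(\lambda)\cup B_j(\lambda)$ leaves fewer than $k$ modes. The same function is obtained by setting $f$ equal to $\lambda$ on a single interval.*

*(b) If $g$ has fewer than $k$ modes, then there are adjacent $i,j$ and a level $\lambda$ with $g\le\lambda$ on $A_i(\lambda)$ and $g\ge\lambda$ on $B_j(\lambda)$.*

*Proof.* (a) By symmetry take $i=j$. The new function equals $\min(f,\lambda)$ on $(v_{j-1},p_j)$, equals $\lambda$ on $[p_j,v_j]$, and equals $\max(f,\lambda)$ on $(v_j,p_{j+1})$. It is nondecreasing on $(v_{j-1},p_{j+1})$, so the turning points $p_j,v_j$ can be dropped. The single interval is $A_j(\lambda)\cup[p_j,v_j]\cup B_j(\lambda)$.

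(b) Define
$$s_i=\sup_{\text{hill }i}\min(f,g),\qquad t_j=\inf_{\text{valley }j}\max(f,g)<\infty.$$
If $s_i\le t_j$ for an adjacent pair, then $\lambda=t_j$ works. Otherwise we can choose $x_i$ in each hill and $y_j$ in each valley so that $\max(f,g)(y_j)<\min(f,g)(x_i)$ for all adjacent pairs. The ordering property gives $x_1<y_1<x_2<\dots<x_k$.

Since $g(y_j)<\min\{g(x_j),g(x_{j+1})\}$, the interval $[x_j,x_{j+1}]$ cannot lie within one hill of $g$. So each of the $k-1$ disjoint intervals $(x_j,x_{j+1})$ contains a boundary between two hills of $g$. Then $g$ has at least $k$ modes, a contradiction. ∎

The second step shows that fans retain almost all of the resulting Hellinger distance. For probability densities $f$ and $g$, a *flank* is an interval $W$ with a level $\lambda\ge0$ such that $f$ is monotone on $W$ and either $g\le\lambda\le f$ a.e. on $W$ or $f\le\lambda\le g$ a.e. on $W$. Its *cost* is $\int_W(\sqrt f-\sqrt\lambda)^2$.

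**Lemma 2.** *If there are at most $8K$ disjoint flanks with total cost $w$, then*
$$D(F,G)^2\ge q^{-1}\min(w,1)-d/N.$$

*Proof.* Consider one flank, with cost $w_W$. For an interval $R\subset W$, the number $\lambda|R|$ lies between $F(R)$ and $G(R)$. Therefore
$$\big(\sqrt{F(R)}-\sqrt{G(R)}\big)^2\ge\mathcal E(R):=\big(\sqrt{F(R)}-\sqrt{\lambda|R|}\big)^2.$$
We claim that some fan has cells inside $W$ satisfying
$$\sum_R\mathcal E(R)\ge q^{-1}\min(w_W,1)-4q^{-J/2}.\tag{10}$$
If $\lambda=0$, one sufficiently long cell suffices. If $\lambda|W|\ge4$, one cell of length $4/\lambda$ has $\mathcal E\ge1$.

In the remaining case, translate and reflect so that $W=(0,l)$ and $e=(\sqrt f-\sqrt\lambda)^2$ is nonincreasing on $W$. Extend $e$ by zero to $[l,\infty)$. Take seed $0$ and scale $a=\min(l,4q^{-J}/\lambda)$, so that $aq^J\ge l$. Write $R_0=(0,a]$ and $R_j=(aq^{j-1},aq^j]$ for $j\ge1$.

Monotonicity gives $\int_{R_1}e\le(q-1)\int_{R_0}e$. Since also $\int_{R_0}e\le F(R_0)+\lambda a$, we have
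$$\mathcal E(R_0)\ge\int_{R_0}e-2\sqrt{\lambda a}\ge q^{-1}\int_{R_0\cup R_1}e-4q^{-J/2}.$$
For $j\ge1$ with $aq^j<l$, the average of $f$ over $R_j$ lies on the same side of $\lambda$ as $f(aq^j)$ and is at least as far from it. Hence
$$\mathcal E(R_j)\ge|R_j|\,e(aq^j)\ge q^{-1}\int_{R_{j+1}}e.$$
For all other $j\ge1$, the integral over $R_{j+1}$ vanishes. Summing proves (10).

Now use one such fan for each flank. Subdividing cells only increases the sum defining $D^2$. The total error is at most $8K\cdot4q^{-J/2}\le32Ke^{-\Lambda}=d/N$. ∎

*Proof of Theorem 4.* We work on the event $Q(u,f)\le\tau(1,\beta)$, which has probability at least $1-\beta$ by Theorem 1. By (5) and the triangle inequality, every adequate $g$ satisfies
$$\gamma\sqrt N\,D(F,G)\le\sqrt{\tau(d,\alpha)}+\sqrt{\tau(1,\beta)}.$$
Equivalently, $D(F,G)^2\le\delta^*/q-d/N$. By Lemma 2, any set of at most $8K$ disjoint flanks for an adequate $g$ has total cost $w$ with
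$$\min(w,1)\le\delta^*.\tag{11}$$

(a) Suppose $g\in\mathcal M_k$ is adequate. If $f$ has more than $k$ modes, Lemma 1 removes a mode by making $f$ constant on one interval, and the new function lies a.e. between $f$ and $g$. Repeat this with the new function in place of $f$. After at most $K-1$ steps we reach a function $\tilde f$ with at most $k$ modes that lies a.e. between $f$ and $g$.

The modified intervals have at most $2K-2$ endpoints, and $f$ has at most $2K-1$ turning points. Together these cut the line into at most $4K-2$ intervals. On each of them $f$ is monotone, and $\tilde f$ equals either $f$ or a constant $\lambda$. In the latter case we split the interval into $\{f>\lambda\}$ and $\{f<\lambda\}$. This produces at most $8K$ disjoint flanks of total cost $H^2(f,\tilde f)$. By (9) and (11), $\delta_k(f)\le\delta^*$, which proves (a).

(b) Write $\delta=\delta_{k-1}(f)$. The integral of $(\sqrt f-\sqrt\lambda)^2$ over $B_j(\lambda)$ grows continuously from $0$ to $\infty$ with $\lambda$. Choose $\lambda_j>0$ at which it equals $2\delta/3$, and let $c_j$ divide $B_j(\lambda_j)$ into two halves of cost $\delta/3$ each. By Lemma 1(a) and (9), the sets $A_j(\lambda_j)$ and $A_{j+1}(\lambda_j)$ each have cost at least $\delta/3$ at level $\lambda_j$.

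Put $\mu_i=\max(\lambda_{i-1},\lambda_i)$, with $\lambda_0=\lambda_k=0$. Each half-valley, and each $A_i(\mu_i)$, consists of at most two intervals on which $f$ is monotone. Since $\delta/3>\delta^*$, it follows from (11) that every adequate $g$ exceeds $\mu_i$ somewhere in $A_i(\mu_i)$ and falls below $\lambda_j$ somewhere in each open half of $B_j(\lambda_j)$. Being integrable, $g$ also falls below $\mu_1$ arbitrarily far to the left and below $\mu_k$ arbitrarily far to the right. By the ordering property, these points form a peak in each of the $k$ intervals. ∎

*Upper bounds in Theorem 2.* The test has level $\alpha$ by Theorem 1. For part (a), take $N=\lceil(1+\eta)d\Delta^{-1}\log(K/\Delta)\rceil$ with $\eta>0$ fixed. Then $\Lambda\sim\log(K/\Delta)\to\infty$ and $q,\gamma\to1$. By (4), eventually
$$\delta^*\le(1+o(1))\frac{\Delta}{1+\eta}<\Delta-\frac{\Delta^2}4.$$
Theorem 4(a) with $k=1$ gives power at least $1-\beta$.

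For part (b), take $N=\lceil C_1d\Delta^{-1}\log(K/\Delta)\rceil$. Then $\Lambda\le C[\log C_1+\log(K/\Delta)]$, and (3) gives $\delta^*\le Cd\Lambda/N$. This is less than $\Delta/2$ once $C_1$ is large enough, and Theorem 4(a) applies again. ∎

## 6 Discussion

We have given a null model that finds subpopulations in any dimension, controls false splits at every sample size, and needs the smallest possible number of observations. The threshold has a simple reading. Each observation carries information of order $\Delta$, and locating dips of mass $\Delta/K$ among all directions costs $d\log(K/\Delta)$. Theorems 1 and 4 together also recover the exact number of modes of a projection once $\delta_{k-1}>\delta^*$, and certify a partition once $\delta_{k-1}>3\delta^*$.

Several limitations remain. The results concern projections, and a multimodal projection is not the same as a joint density with several local maxima. The leading constant is determined only when $K/d\to0$. We give no efficient algorithm for the full search, although searching fewer directions or partitions preserves Theorem 1. Finally, the explicit threshold (2) is too conservative to reject on samples as small as the cell data in [2]. Sharper calibration for small samples and the computational cost of reaching the threshold are natural next questions.

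## Appendix A: Proof of Theorem 1

We use an auxiliary sample much larger than the data. This device appears in the sharp $\varepsilon$-net bound of Komlós, Pach and Woeginger [20], which concerns empty cells. Combining it with the blended null model (1) extends it to relative entropy.

Draw $(M-1)N$ further points from the same density, and let $N_I'$ be their cell counts. Define the pooled proportions $\hat p_I=(N_I+N_I')/(MN)$ and
$$V=\max_{u,\pi}\sum_{I\in\pi}N_I\log\frac{N_I}{N\hat p_I}.$$
For $g=f_u$ we have $\mathbb E[N\hat p_I\mid X_1,\dots,X_N]=P_I$. Convexity of $-\log$ therefore gives
$$\sup_uQ(u,f_u)\le\bar V:=\mathbb E[V\mid X_1,\dots,X_N].$$

Now condition instead on the unordered pooled sample. Its division into cells is determined by which of the quantities
$$u\cdot x_i-p_l-a_lt,\qquad l\le8K,\quad t\in\{0,1,q,\dots,q^J\},$$
are positive. These are at most $MNL$ linear forms in the $d+16K$ variables $(u,p_l,a_l)$. Homogeneous halfspaces in that space have VC dimension $d+16K\le MNL$. By Sauer's lemma [21], the number of divisions is at most
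$$\Pi=\Big(\frac{eMNL}{d+16K}\Big)^{d+16K}.$$

Fix one division. The counts $(N_I)$ arise by drawing $N$ pooled points without replacement. The expectation of any convex function of these counts can only increase if we draw with replacement instead. This is Hoeffding's comparison [22], and we recall the argument for vectors. Draw $N$ indices with replacement, then enlarge the set of distinct indices to size $N$ by adding uniformly chosen new ones. The result is a uniform $N$-subset. Given this subset, each member was drawn once on average, so Jensen's inequality applies.

For multinomial counts with at most $L$ categories and probabilities $\hat p_I$, Agrawal [23] proved that
$$\mathbb E\exp\Big(\theta\sum_IN_I\log\frac{N_I}{N\hat p_I}\Big)\le(1-\theta)^{-(L-1)},\qquad0\le\theta<1.$$
The exponential is convex in the counts, so the bound also holds without replacement. Take $\theta=1-1/M$ and sum over divisions. By Jensen's inequality,
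$$\mathbb Ee^{\theta\bar V}\le\mathbb Ee^{\theta V}\le\Pi M^L.$$
Markov's inequality gives $\mathbb P(\bar V>\tau(d,\alpha))\le\alpha$. Outside this event every $f_u$ is adequate, which gives the statements about $\hat k(u)$ and certified cuts. The last assertion follows by applying the same argument to the scalar data $u\cdot X_i$, with $M$, $q$, $J$ and $L$ unchanged. ∎

## Appendix B: Proof of Proposition 1

Put $\deg(x)=F([x-r,x+r])$. By the Glivenko–Cantelli theorem, $k_i/N-\deg(x_i)$ and $|i-j|/N-|F([x_i\wedge x_j,x_i\vee x_j])|$ tend to zero uniformly. Also $s_k/N$ has a positive limit, so the denominator inside the sigmoid stays bounded. When that denominator vanishes we read the sigmoid as a step.

For $x<y$, the unnormalized null weight thus tends to the indicator of
$$F([x,y])<\tfrac14\big(\deg(x)+\deg(y)\big).\tag{12}$$
Equality in (12) has probability zero, because the left side minus the right side has derivative at least $1/3-1/6$ in $y$ on the support.

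Let $m_A$ and $m_P$ be the probabilities that two independent points are linked in the network and by (12), respectively. Let $C_A(t)$ and $C_P(t)$ be the corresponding probabilities restricted to $x\le t<y$. The normalized modularity matrix sums to zero, so the law of large numbers for U-statistics gives the continuous limit
$$Q_r(t)=\frac2{m_A}\Big(\frac{m_A}{m_P}C_P(t)-C_A(t)\Big).$$

Pairs satisfying (12) are less than $2r$ apart. The two link rules agree for such nearby pairs when both points are farther than $r$ from the jumps of $f$. Hence
$$m_A=\tfrac{10}9r+O(r^2),\qquad m_A/m_P=1+O(r),\qquad C_A(t),\,C_P(t)=O(r^2).$$
At distance more than $3r$ from the jumps we have $C_A(t)=C_P(t)$, so $Q_r(t)=O(r^2)$.

Finally take $t=r$. Every network link across this cut has $0<x\le r<y\le2r$. For $0<x\le r<y<3r$ we have $\deg(x)=r-x/3$ and $\deg(y)=2r/3$, so (12) becomes $y-x<r+(r-x)/4$. It follows that
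$$C_P(r)-C_A(r)\ge\frac19\int_0^r\frac{r-x}4\,dx=\frac{r^2}{72},$$
and therefore $Q_r(r)\ge r/40-O(r^2)$. ∎

## References

1. M. E. J. Newman, M. Girvan. Finding and evaluating community structure in networks. *Phys. Rev. E* 69 (2004).
2. M. L. Kovarik, T. J. Allcroft, P. S. Skardal. Identifying bimodality in data using a proximity-based null model with an application to classifying cell cycle phases using oxidative stress. arXiv:2310.16078.
3. J. A. Hartigan, P. M. Hartigan. The dip test of unimodality. *Ann. Statist.* 13 (1985).
4. D. W. Müller, G. Sawitzki. Excess mass estimates and tests for multimodality. *J. Amer. Statist. Assoc.* 86 (1991).
5. D. L. Donoho. One-sided inference about functionals of a density. *Ann. Statist.* 16 (1988).
6. L. Dümbgen, G. Walther. Multiscale inference about a density. *Ann. Statist.* 36 (2008).
7. H. Li, A. Munk, H. Sieling, G. Walther. The essential histogram. *Biometrika* 107 (2020).
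8. S. Dharmadhikari, K. Joag-Dev. *Unimodality, Convexity, and Applications.* Academic Press (1988).
9. A. Krause, V. Liebscher. Multimodal projection pursuit using the dip statistic. Technical report (2005).
10. F. R. Guo, R. D. Shah. Rank-transformed subsampling: inference for multiple data splitting and exchangeable p-values. arXiv:2301.02739.
11. P. Kolyvakis, A. Likas. A multivariate unimodality test harnessing the dip statistic of Mahalanobis distances over random projections. *UAI* (2025).
12. R. Dunn, A. Gangrade, L. Wasserman, A. Ramdas. Universal inference meets random projections: a scalable test for log-concavity. arXiv:2111.09254.
13. A. Montanari, K. Zhou. Overparametrized linear dimensionality reductions: from projection pursuit to two-layer neural networks. arXiv:2206.06526.
14. S. Compton, J. Li. Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.
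15. I. Diakonikolas, C. Gao, D. M. Kane, Y. Luo. Adaptive robust confidence sets in high dimensions. arXiv:2610.15723.
16. L. Birgé. On the risk of histograms for estimating decreasing densities. *Ann. Statist.* 15 (1987).
17. Q. Wang, C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.
18. P. J. Bickel, A. Chen. A nonparametric view of network models and Newman–Girvan and other modularities. *Proc. Natl. Acad. Sci. USA* 106 (2009).
19. I. Diakonikolas, D. M. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS* (2017).
20. J. Komlós, J. Pach, G. Woeginger. Almost tight bounds for ε-nets. *Discrete Comput. Geom.* 7 (1992).
21. N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13 (1972).
22. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
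23. R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* 66 (2020).
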